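\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\fix}{fix}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Ordering and dependent choice via graded families]{The ordering principle and higher dependent choice via graded families}
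\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pincus' theorem that, for every regular uncountable cardinal $\lambda$, $\ZF$ is consistent with the ordering principle, $\DC_{<\lambda}$ and the failure of $\DC_\lambda$. The towers in the proof of Holy and Schilhan are replaced by a single generic family of sequences, governed by two axioms. The construction can start from Cohen subsets of any infinite regular $\kappa\le\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

The ordering principle $\OP$ asserts that each set carries a linear order. It follows from the Kinna--Wagner principle, according to which each set injects into the power set of an ordinal, and this in turn follows from the axiom of choice $\AC$. For an infinite cardinal $\delta$, the principle $\DC_\delta$ asserts that a tree has a strictly increasing $\delta$-sequence, provided that all of its shorter increasing sequences have strict upper bounds. We write $\DC_{<\lambda}$ if this holds for all infinite cardinals $\delta<\lambda$.

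\medskip

The consistency of $\ZF+\OP+\DC_{<\lambda}+\lnot\DC_\lambda$, for regular uncountable $\lambda$, goes back to Pincus \cite{pincus}. Holy and Schilhan gave modern proofs, first for $\lambda=\omega_1$ in \cite{hs1} and then in general in \cite{hs2}. The latter construction begins by adding $\lambda$ Cohen subsets of a regular uncountable $\kappa$, where $\kappa=\lambda$ or $\kappa^+<\lambda$. More recently, Zapletal \cite{zapletal} used intersection models to obtain $\ZF+\DC+\lnot\AC$ with the Boolean prime ideal theorem, which implies $\OP$. He also reports earlier models of this theory due to Pincus and to Ransom. His proof relies on the preservation of Ramsey ultrafilters by countable support products of $\mathbb E_0$-forcing, and it does not treat higher dependent choice. We give an elementary proof of the general result, in the following form.

\begin{theorem}\label{theorem:main}
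Let $V\models\ZFC+\GCH$, and let $\kappa\le\lambda$ be infinite regular cardinals with $\lambda$ uncountable. There is a ${<}\kappa$-closed, cofinality preserving forcing notion whose generic extensions $V[G]$ have a symmetric submodel $N\models\ZF$ with these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item In $N$, some $\lambda$-sequence of nonempty sets has no choice function, so $\DC_\lambda$ fails. Also, ${}^\kappa2$ cannot be wellordered in $N$.
\item $N$ satisfies the Kinna--Wagner principle, and hence $\OP$.
\item $N$ is closed under ${<}\lambda$-sequences in $V[G]$, and satisfies $\DC_{<\lambda}$.
\end{enumerate}
\end{theorem}

This covers all pairs $\kappa,\lambda$ from \cite{hs2}, as well as the cases $\lambda=\kappa^+$ and $\kappa=\omega$, which are excluded there.\footnote{For the consistency result alone, take $V=L$ and $\kappa=\lambda$. Different values of $\kappa$ give different models, since $\kappa$ is the least ordinal whose power set cannot be wellordered in $N$. We do not claim that these models coincide with those of \cite{hs2}.}

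Fix $V$, $\kappa$ and $\lambda$ as in the theorem. We will add $\lambda$ Cohen subsets of $\kappa$, together with one family of short sequences of them, and take the symmetric submodel given by all permutations of the Cohen sets and supports of size ${<}\lambda$. Items (a) and (c) then hold for standard reasons. The family is designed so that every set is determined by a unique shortest member of it, which gives (b).

The plan of adding generic sequences whose intersections are under control is that of \cite{pincus} and \cite{hs2}, and the derivation of $\OP$ from least supports is classical (see \cite[Sections 4.5 and 5.5]{jechac}). Lemmas \ref{lemma:cover}, \ref{lemma:copy} and \ref{lemma:meet} below have counterparts in Sections 2, 5 and 6 of \cite{hs2}, respectively. The simplification is that one layer of sequences suffices, if they are ranked by their lengths. This removes the $\lambda$ levels of maps, their hereditary targets, and the irreducible finite supports with their wellfounded ordering. We also need no definability arguments about the orbit of the generic filter, and the proof of $\DC_{<\lambda}$ for $\kappa<\lambda$ no longer depends on that of $\OP$.

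\section{Graded families}

Let $\Seq$ be the set of all functions in $V$ from an ordinal below $\lambda$ into $\lambda$. We write $\lh(s)$ for the length, that is the domain, of $s\in\Seq$. Sequences may be empty and may have repetitions. For $C\subseteq\Seq$, let $d(C)=\bigcup_{s\in C}\ran s$.

\begin{definition}
A set $C\subseteq\Seq$ is a \emph{graded family} if for all $s,t\in C$:
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} There is $u\in C$ with $\ran u=\ran s\cap\ran t$.
\item\label{g2} If $s\ne t$ and $\ran s\subseteq\ran t$, then $\lh(s)<\lh(t)$.
\end{enumerate}
\end{definition}

By \ref{g2}, distinct members of $C$ have distinct ranges. So the sequence $u$ in \ref{g1} is unique, and we call it $s\wedge t$.\footnote{Axiom \ref{g1} takes the place of hereditary almost disjointness in \cite{hs2}.} Directed unions of graded families are graded. We need two further ways of building such families.

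\begin{lemma}\label{lemma:cover}
Let $C$ be a graded family of size ${<}\lambda$, let $e\in[\lambda]^{<\lambda}$, and let $\alpha<\lambda$. Then $C\cup\{r\}$ is graded for some $r\in\Seq$ with $e\subseteq\ran r$ and $\lh(r)>\alpha$.
\end{lemma}

\begin{proof}
As $\lambda$ is regular, there is $r\in\Seq$ whose range properly contains $d(C)\cup e$, and whose length exceeds $\alpha$ and the lengths of all members of $C$. Every $s\in C$ is then shorter than $r$ and has a strictly smaller range, so both axioms persist.
\end{proof}

\begin{lemma}\label{lemma:union}
Let $C$ and $D$ be graded families, and let $r\in C$. Suppose that $d(C)\cap d(D)\subseteq\ran r$, and that $D$ contains every $s\in C$ with $\ran s\subseteq\ran r$. Then $C\cup D$ is graded.
\end{lemma}

\begin{proof}
Let $s\in C$ and $t\in D$. The sequence $v=s\wedge r$ of $C$ also belongs to $D$. Since $\ran s\cap\ran t\subseteq\ran r$, we have
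\[\ran s\cap\ran t=\ran v\cap\ran t,\]
which is the range of a member of $D$. This proves \ref{g1}.

For \ref{g2}, assume $s\ne t$. If $\ran s\subseteq\ran t$, then $\ran s\subseteq\ran r$, so $s\in D$ and $\lh(s)<\lh(t)$. If $\ran t\subseteq\ran s$, then $\ran t\subseteq\ran v\subseteq\ran s$. Using \ref{g2} in $D$ and in $C$, we get $\lh(t)\le\lh(v)\le\lh(s)$, and one of the inequalities is strict because $t\ne v$ or $v\ne s$.
\end{proof}

\section{The forcing notion}

Let $P_0$ be the set of partial functions from $\lambda\times\kappa$ to $2$ of size ${<}\kappa$, and let $P_1$ be the set of graded families of size ${<}\lambda$. Order both by reverse inclusion, and let $P=P_0\times P_1$. For $p=(p_0,p_1)\in P$, the set of indices that $p$ mentions is
\[d(p)=\{i\mid\exists j\ (i,j)\in\dom p_0\}\cup d(p_1)\in[\lambda]^{<\lambda}.\]
Unions of conditions are taken componentwise. If any two of three given conditions have their union in $P$, then the union of all three is in $P$, because being a function, \ref{g1} and \ref{g2} are each checked on two elements at a time.

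Fix a $P$-generic filter $G=G_0\times G_1$ over $V$. The forcing $P_1$ is ${<}\lambda$-closed. The forcing $P_0$ is ${<}\kappa$-closed and, by the $\GCH$, has the $\kappa^+$-cc, so it preserves cofinalities.

\begin{fact}\label{fact:easton}
Every function in $V[G]$ from an ordinal $\delta<\lambda$ into $V$ belongs to $V[G_0]$. If $\kappa=\lambda$, it belongs to $V$.
\end{fact}

\begin{proof}
If $\kappa=\lambda$, then $P$ is ${<}\lambda$-closed. Otherwise, apply Easton's lemma \cite[Lemma 15.19]{jech} with $\mu=\max(\kappa,|\delta|)<\lambda$. It states that in an extension by the product of a $\mu^+$-cc forcing and a ${\le}\mu$-closed forcing, all functions from $\mu$ into $V$ lie in the extension by the first factor.
\end{proof}

Hence regular cardinals ${\le}\lambda$ remain regular in $V[G]$. Since $|P|=\lambda$ by the $\GCH$, it follows that $P$ preserves all cofinalities and cardinals.

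For $i<\lambda$, let $\dot c_i$ be the canonical name for the $i$th Cohen function $j\mapsto(\bigcup G_0)(i,j)$ in ${}^\kappa2$. For $s\in\Seq$, let\footnote{A bullet marks the canonical name for a set, pair or sequence that is given by names for its members.}
\[\dot g_s=\langle\dot c_{s(\epsilon)}\mid\epsilon<\lh(s)\rangle^\bullet,
\quad\text{and let}\quad
\dot A=\{(p,\dot g_s)\mid p\in P,\ s\in p_1\}.\]
We drop the dot to denote evaluation by $G$. The $\dot c_i$ are forced to be pairwise distinct, and therefore so are the $\dot g_s$.

The generic family $S=\bigcup G_1$ is graded, and $A=\{g_s\mid s\in S\}$. By Lemma \ref{lemma:cover} and genericity, the lengths of members of $S$ are unbounded in $\lambda$, and every $e\in[\lambda]^{<\lambda}$ from $V$ is contained in the range of a member of $S$.

\section{The symmetric system}

Let $\sG$ be the group of all permutations of $\lambda$ in $V$. For $\pi\in\sG$ and $s\in\Seq$, write $\pi s=\pi\circ s$. Thus $\pi s=\rho s$ just if $\pi$ and $\rho$ agree on $\ran s$. The group acts on $P$ by renaming indices:
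\[(\pi p)_0(\pi(i),j)=p_0(i,j),\qquad(\pi p)_1=\{\pi s\mid s\in p_1\}.\]
Let $\sF$ be the normal filter generated by the pointwise stabilisers $\fix(e)$ for $e\in[\lambda]^{<\lambda}$. Such an $e$ is a \emph{support} of a name if $\fix(e)$ fixes that name. Let $\HS$ be the class of hereditarily symmetric names of the system $\langle P,\sG,\sF\rangle$, and let $N=\{\dot x^G\mid\dot x\in\HS\}$. We use two basic facts \cite[Chapters 14 and 15]{jech}: $N$ is a transitive model of $\ZF$ between $V$ and $V[G]$, and $p\Vdash\varphi(\dot x)$ implies $\pi p\Vdash\varphi(\pi\dot x)$.

Call a name \emph{invariant} if it is in $\HS$ and is fixed by all of $\sG$. Since $\pi\dot c_i=\dot c_{\pi(i)}$ and $\pi\dot g_s=\dot g_{\pi s}$, the names $\dot c_i$ and $\dot g_s$ are in $\HS$, and $\dot A$ is invariant. In particular, $A\in N$.

In $V$, any partial injection from $\lambda$ to $\lambda$ of size ${<}\lambda$ extends to an element of $\sG$, and this is how we will choose permutations. The next lemma allows us to attach a fresh copy of a condition along any one of its sequences.

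\begin{lemma}[Copying Lemma]\label{lemma:copy}
Let $p\in P$, $r\in p_1$, and $\pi,\sigma\in\sG$ with $\pi r=\sigma r$. If $q\le\pi p$ and $d(\sigma p)\cap d(q)\subseteq\ran\sigma r$, then $\sigma p\cup q\in P$.
\end{lemma}

\begin{proof}
Since $\sigma$ and $\pi$ agree on $\ran r$, the restriction of $(\sigma p)_0$ to $(\ran\sigma r)\times\kappa$ is contained in $(\pi p)_0\subseteq q_0$. So $(\sigma p)_0\cup q_0$ is a function. For the same reason, every member of $(\sigma p)_1$ with range contained in $\ran\sigma r$ belongs to $(\pi p)_1\subseteq q_1$. So $(\sigma p)_1\cup q_1$ is graded by Lemma \ref{lemma:union}.
\end{proof}

\section{The failure of AC}

For $\alpha<\lambda$, let $A_\alpha$ consist of the members of $A$ of length greater than $\alpha$. Then $\langle A_\alpha\mid\alpha<\lambda\rangle$ is a sequence of nonempty sets in $N$.

\begin{theorem}\label{theorem:nonac}
In $N$, the sequence $\langle A_\alpha\mid\alpha<\lambda\rangle$ has no choice function, $\DC_\lambda$ fails, and ${}^\kappa2$ cannot be wellordered.
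\end{theorem}

\begin{proof}
Let $f\in N$ be a function on an ordinal. Take a name $\dot f\in\HS$ for it, and $r\in S$ such that $\ran r$ is a support of $\dot f$. We claim that
\begin{equation}\label{equation:bound}
f(\alpha)=g_s\quad\text{implies}\quad\ran s\subseteq\ran r
\end{equation}
for all $\alpha\in\dom f$ and $s\in\Seq$. Indeed, take $p\in G$ forcing that $\dot f$ is a function with $\dot f(\check\alpha)=\dot g_s$, such that $r\in p_1$ and $\ran s\subseteq d(p)$. Let $\sigma\in\fix(\ran r)$ map $d(p)\setminus\ran r$ outside $d(p)$. By Lemma \ref{lemma:copy} with $\pi=\id$, $\sigma p\cup p$ is a condition. It forces $\dot g_s=\dot f(\check\alpha)=\dot g_{\sigma s}$. So $\sigma s=s$, which gives \eqref{equation:bound}.

If $f$ were a choice function for our sequence, then $f(\lh(r))=g_s$ for some $s\in S$ longer than $r$, and \eqref{equation:bound} would contradict \ref{g2}. The tree of choice functions for proper initial segments of the sequence is therefore a counterexample to $\DC_\lambda$. Finally, \eqref{equation:bound} shows that $\ran f$ omits the one-term sequence $\langle c_i\rangle$ whenever $i\notin\ran r$. As $f$ was arbitrary, ${}^\kappa2$ has no wellorder in $N$.
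\end{proof}

\section{Least supports}

We now show that every set in $N$ is tied to a canonical member of $S$.

\begin{definition}
A sequence $s\in S$ \emph{determines} $x\in N$ if $x=f(g_s)$ for some function $f$ that has an invariant name.
\end{definition}

\begin{lemma}\label{lemma:exists}
Every $x\in N$ is determined by some $s\in S$.
\end{lemma}

\begin{proof}
Take a name $\dot x\in\HS$ for $x$, and $s\in S$ such that $\ran s$ is a support of $\dot x$. The name $\dot f=\{(\dot g_{\pi s},\pi\dot x)^\bullet\mid\pi\in\sG\}^\bullet$ is invariant. If $g_{\pi s}=g_{\rho s}$, then $\rho^{-1}\pi\in\fix(\ran s)$, and so $\pi\dot x=\rho\dot x$. Hence $f$ is a function, and $f(g_s)=x$.
\end{proof}

The main step is the following lemma. It is a generic version of the familiar argument, from permutation models with least supports, that $\fix(a)$ and $\fix(b)$ generate $\fix(a\cap b)$.

\begin{lemma}\label{lemma:zigzag}
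Let $p\in P$, let $s,t\in p_1$, and let $u=s\wedge t$. On the set $\Pi=\{\pi\in\sG\mid\pi p\in G\}$, let $\sim$ be an equivalence relation such that $\pi\sim\rho$ whenever $\pi s=\rho s$ or $\pi t=\rho t$. Then $\pi\sim\rho$ whenever $\pi u=\rho u$.
\end{lemma}

\begin{proof}
Write $a=\ran s$, $b=\ran t$ and $d=d(p)$. Let $\pi,\rho\in\Pi$ agree on $a\cap b=\ran u$.

\medskip

Suppose first that $\pi[a]\cap\rho[a]=\pi[a\cap b]$. We will link $\pi p$ to $\rho p$ through two new copies of $p$. Given any $q\le\pi p,\rho p$, choose $\pi',\rho'\in\sG$ such that:
\begin{itemize}
\item $\pi'$ agrees with $\pi$ on $a$, and maps $d\setminus a$ outside $d(q)$.
\item $\rho'$ agrees with $\rho$ on $a$ and with $\pi'$ on $b$, and maps $d\setminus(a\cup b)$ outside $d(q)\cup\pi'[d]$.
\end{itemize}
The demands on $\rho'$ can be met, because $\rho$ and $\pi'$ agree on $a\cap b$, and $\rho[a]\subseteq d(q)$ is disjoint from $\pi'[b\setminus a]$. We have
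\begin{align*}
\pi'[d]\cap d(q)&=\pi'[a],\\
\rho'[d]\cap d(q)&=\rho'[a],\\
\rho'[d]\cap\pi'[d]&=(\rho[a]\cap\pi[a])\cup\pi'[b\setminus a]=\rho'[b],
\end{align*}
where the last equality uses our supposition. Applying Lemma \ref{lemma:copy} along $s$, $s$ and $t$ respectively, we see that $\pi'p\cup q$, $\rho'p\cup q$ and $\rho'p\cup\pi'p$ are conditions. So $q\cup\pi'p\cup\rho'p$ is a condition. As $q\le\pi p,\rho p$ was arbitrary, genericity provides $\pi',\rho'\in\Pi$ with
\[\pi s=\pi's,\qquad\pi't=\rho't,\qquad\rho's=\rho s.\]
Thus $\pi\sim\pi'\sim\rho'\sim\rho$.

\medskip

In the general case, given any $q\le\pi p,\rho p$, let $\sigma\in\sG$ agree with $\pi$ on $a\cap b$ and map the rest of $d$ outside $d(q)$. Then $\sigma p\cup q$ is a condition, by Lemma \ref{lemma:copy} along $u$, and
\[\sigma u=\pi u=\rho u,\qquad\sigma[a]\cap\pi[a]=\sigma[a]\cap\rho[a]=\sigma[a\cap b].\]
By genericity, some $\sigma\in\Pi$ satisfies these equations. The first case now gives $\sigma\sim\pi$ and $\sigma\sim\rho$.
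\end{proof}

\begin{lemma}\label{lemma:meet}
If $s,t\in S$ both determine $x$, then so does $u=s\wedge t$.
\end{lemma}

\begin{proof}
Let $x=f(g_s)=f'(g_t)$ for functions $f,f'$ with invariant names $\dot f,\dot f'$, and let $\dot x\in\HS$ be a name for $x$. Take $p\in G$ with $s,t\in p_1$ that forces $(\dot g_s,\dot x)\in\dot f$ and $(\dot g_t,\dot x)\in\dot f'$. Let $\Pi$ be as in Lemma \ref{lemma:zigzag}, and put $x_\pi=(\pi\dot x)^G$. Applying $\pi\in\Pi$ to the two forced statements gives
\[f(g_{\pi s})=x_\pi=f'(g_{\pi t}).\]
So Lemma \ref{lemma:zigzag} applies to the equivalence relation $x_\pi=x_\rho$ on $\Pi$, and shows that $x_\pi$ depends only on $\pi u$. The invariant name
\[\dot h=\{(\pi p,(\dot g_{\pi u},\pi\dot x)^\bullet)\mid\pi\in\sG\}\]
evaluates to $h=\{(g_{\pi u},x_\pi)\mid\pi\in\Pi\}$, which is therefore a function. Since $\id\in\Pi$, we have $h(g_u)=x$.
\end{proof}

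\begin{theorem}[Least Supports]\label{theorem:least}
Among the members of $S$ that determine a given $x\in N$, there is a unique shortest one, denoted $s_x$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:exists}, there is one of minimal length. If $s$ and $t$ are two such, then $s\wedge t$ determines $x$ by Lemma \ref{lemma:meet}, so it is not shorter than them. By \ref{g2}, $s=s\wedge t=t$.
\end{proof}

\section{The ordering principle}

\begin{theorem}\label{theorem:op}
In $N$, every set injects into $\theta\times A$ for some ordinal $\theta$. Consequently, $N$ satisfies the Kinna--Wagner principle and $\OP$.
\end{theorem}

\begin{proof}
Let $X\in N$. By replacement in $V[G]$, there is $\eta$ such that for each $x\in X$, some invariant name in $V_\eta$ witnesses that $s_x$ determines $x$. In $V$, list the invariant names in $V_\eta$ as $\langle\dot f_\xi\mid\xi<\theta\rangle$. The name $\langle\dot f_\xi\mid\xi<\theta\rangle^\bullet$ is itself invariant, so $\langle f_\xi\mid\xi<\theta\rangle\in N$.

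Given $x\in X$, consider the pairs $(\xi,w)\in\theta\times A$ for which $f_\xi$ is a function with $f_\xi(w)=x$. Minimise first the length of $w$, and then $\xi$. By Theorem \ref{theorem:least} and the choice of $\eta$, the first step leaves only $w=g_{s_x}$, so we arrive at a single pair $F(x)$. This definition uses only $X$, $A$ and $\langle f_\xi\mid\xi<\theta\rangle$, and can be carried out in $N$. The function $F$ is injective, as $F(x)=(\xi,w)$ implies $x=f_\xi(w)$.

A pair $(\xi,w)\in\theta\times A$ is coded by $\{\xi\}$ together with the set of triples $(\epsilon,j,k)$ such that $w(\epsilon)(j)=k$. This is a subset of the disjoint union of $\theta$ and $\lambda\times\kappa\times2$, which is wellorderable. So in $N$, the set $X$ injects into the power set of an ordinal, and inherits its lexicographic order.
\end{proof}

\begin{remark}
If $V$ has a global wellorder, as is assumed in \cite{hs2}, we also recover the global form of the result proved there. List all invariant names in order type $\Ord$. The definition above then gives one injection $F\colon N\to\Ord\times A$. Its parameters $A$ and $\langle f_\xi\mid\xi\in\Ord\rangle$ have names fixed by $\sG$. Hence $\sG$ also fixes the class name for $F$ consisting of all $(p,(\dot x,\dot y)^\bullet)$ such that $\dot x,\dot y\in\HS$ and $p$ forces that the definition assigns $\dot y$ to $\dot x$.
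\end{remark}

\section{Higher dependent choice}

What remains is a standard argument (compare \cite{karagila}), which uses nothing about graded families beyond the closure of $P_1$.

\begin{theorem}\label{theorem:dc}
Every sequence in $V[G]$ of elements of $N$ of length less than $\lambda$ belongs to $N$. Consequently, $N\models\DC_{<\lambda}$.
\end{theorem}

\begin{proof}
Let $\vec x=\langle x_\epsilon\mid\epsilon<\delta\rangle$ be such a sequence. In $V[G]$, choose $n\colon\delta\to\HS$ with $n(\epsilon)^G=x_\epsilon$ for all $\epsilon<\delta$. If $\kappa=\lambda$, then $n\in V$ by Fact \ref{fact:easton}. In this case $\langle n(\epsilon)\mid\epsilon<\delta\rangle^\bullet$ is a name for $\vec x$, and it is in $\HS$ because a union of fewer than $\lambda$ supports has size ${<}\lambda$.

If $\kappa<\lambda$, then $n$ has a $P_0$-name $\dot n$ by Fact \ref{fact:easton}. In $V$, for each $\epsilon<\delta$, let $W_\epsilon$ be a maximal antichain among those $q\in P_0$ that decide $\dot n(\check\epsilon)$ to be a particular element $\dot x_{\epsilon,q}$ of $\HS$. The filter $G_0$ contains such a condition, so it meets $W_\epsilon$. Thus
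\[\dot y=\{((q,\emptyset),(\check\epsilon,\dot x_{\epsilon,q})^\bullet)\mid\epsilon<\delta,\ q\in W_\epsilon\}\]
is a name for $\vec x$. By the $\kappa^+$-cc, there are at most $|\delta|\cdot\kappa<\lambda$ pairs $(\epsilon,q)$ involved. For each of them, take $d((q,\emptyset))$ and a support of $\dot x_{\epsilon,q}$. The union of all these sets is a support of $\dot y$, so $\dot y\in\HS$ and $\vec x\in N$.

Finally, let $\delta<\lambda$ be an infinite cardinal, and let $T$ be a tree that satisfies the hypothesis of $\DC_\delta$ in $N$. Using $\AC$ in $V[G]$, build a strictly increasing $\delta$-sequence in $T$ by recursion. At each stage, the part constructed so far lies in $N$, and so has a strict upper bound. The whole sequence lies in $N$ as well.
\end{proof}

Theorems \ref{theorem:nonac}, \ref{theorem:op} and \ref{theorem:dc} together prove Theorem \ref{theorem:main}.

\end{document}
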